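\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\IPR}{\mathrm{IPR}}

\begin{document}

\title{Fuzzy Erd\H{o}s-R\'enyi random graphs: Exact eigenvector statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the eigenvector statistics of undirected and directed fuzzy Erd\H{o}s-R\'enyi (ER) random graphs with $n$ vertices, for every average degree larger than a fixed power of $\ln n$. We prove that the components of a typical eigenvector are Gaussian, with a variance that depends on the membership of the vertex and is given by a second-order boundary value problem. It follows that the average Shannon entropy is $\ln(n/\mathsf x)+o(1)$ and the average inverse participation ratio is $n/\mathsf y+o(n)$. We give exact formulas for $\mathsf x$ and $\mathsf y$, which were previously known only from fits on complete graphs. They do not depend on the connection probability, and they strictly exceed the values for the Gaussian ensembles.
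\end{abstract}

\maketitle

\section{Preliminaries}

In a fuzzy graph each vertex and each edge has a membership value in $[0,1]$, and the value of an edge does not exceed those of its endpoints~\cite{R75}. Random memberships turn the adjacency matrix into a random matrix. M\'endez-Berm\'udez~\cite{MB26} studied this matrix numerically for ER graphs of size $n$ and connection probability $p$. He found that the usual measures of random matrix theory (RMT) scale with the average degree $\langle k\rangle=1+(n-1)p$. At large degree the eigenvalues behave as in the Gaussian Orthogonal Ensemble (GOE) or the real Ginibre ensemble (GinOE), but the eigenvectors do not. For their Shannon entropy $S$ and inverse participation ratio $\IPR$ at $p=1$ he reported the fits
\begin{equation}\label{fits}
\begin{array}{lll}
\langle S\rangle\approx\ln(n/2.95),\quad & \langle\IPR\rangle\approx n/4.57\quad & \text{(undirected)},\\
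\langle S\rangle\approx\ln(n/2), & \langle\IPR\rangle\approx n/2.8 & \text{(directed)}.
\end{array}
\end{equation}

Eigenvector components are known to be Gaussian for generalized Wigner matrices~\cite{BY17}, ER graphs with $np\ge n^{\epsilon}$~\cite{BHY17}, and complex non-Hermitian matrices with i.i.d.\ entries~\cite{DYYY24}. The IPR of the GinOE is computed in Ref.~\cite{BCD26}. For sparser homogeneous graphs there are delocalization bounds, see e.g.~\cite{HK26,AT26,BCHHK26}. For unequal variances, there is eigenstate thermalization in the Hermitian case~\cite{ER24}, and there are global and local spectral laws in the non-Hermitian case~\cite{CHNR18,AEK18}. These results do not give Eq.~(\ref{fits}). In a fuzzy graph the variances vanish with the memberships, and the mean matrix has full rank and unbounded norm. Moreover, $\langle S\rangle$ needs quantitative control of atypical eigenvectors.

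Here we prove laws of the form (\ref{fits}), with exact constants, for all $p$ from $(\ln n)^{C}/n$ to $1$. They follow from a Gaussian law for the empirical distribution of the components. To our knowledge, no such law was available for non-Hermitian matrices with a variance profile. The model is defined in Sec.~\ref{model}, and the theorem is stated and proved in Sec.~\ref{results}. The idea that counting forces \emph{approximate} eigenvectors to be Gaussian is due to Backhausz and Szegedy~\cite{BS19}, who treated random regular graphs. We implement it with a Gaussian integral and a variational inequality that also identifies the variance.

\section{Model and measures}\label{model}

\subsection{The fuzzy Erd\H{o}s-R\'enyi random graph model}

Let $\sigma_i$ and $U_{ij}$ be uniform on $[0,1]$ and let $B_{ij}$ be Bernoulli($p$), all independent. The adjacency matrix is
\[
A_{ii}=\sigma_i,\qquad A_{ij}=B_{ij}U_{ij}\min(\sigma_i,\sigma_j)\quad(i\ne j).
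\]
There is one pair $(B_{ij},U_{ij})$ per unordered pair of vertices in the undirected case, and one per ordered pair in the directed case. We label these cases $\beta=1$ and $\beta=2$, since eigenvector components lie in $\mathbb F=\mathbb R$ and $\mathbb F=\mathbb C\cong\mathbb R^2$, respectively. Throughout,
\begin{equation}\label{deg}
d:=np\ge(\ln n)^{C_*},
\end{equation}
where $C_*$ is a large absolute constant. The letters $c,C$ denote positive constants that may change from line to line.

We order the memberships as $x_1<\dots<x_n$ and condition on them. Outside an event of probability $O(n^{-c})$, their empirical distribution function is within $n^{-2/5}$ of the uniform one, $x_1\ge n^{-2}$, and $n^{-1}\sum_ix_i^{-3/4}\le5$. We assume these properties. Since $0\le S\le\ln n$ and $\IPR\le n$, the excluded event does not affect our results.

Put $\kappa^2=n(p/3-p^2/4)\in[d/12,d/3]$ and write
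\[
H=A/\kappa=W+M+D,\qquad W_{ij}=\min(x_i,x_j)\chi_{ij},\qquad M_{ij}=\frac{p}{2\kappa}\min(x_i,x_j).
\]
Here $\chi_{ii}=0$, and for $i\neq j$ the variable $\chi_{ij}=(B_{ij}U_{ij}-p/2)/\kappa$ is centered, has variance $1/n$ and is bounded by $1/\kappa$. The matrix $D$ is diagonal with $0\preceq D\preceq1/\kappa$. The matrix $M$ is positive semidefinite, with $\tr M\le\sqrt{3n}$ and $\tr(M+D)\le n/\kappa$. Hence the span $\mathcal V$ of the eigenvectors of $M$ with eigenvalue above $n^{-1/4}$ has dimension at most $2n^{3/4}$.

The bound $\Pb(\|W\|>C+t)\le 2ne^{-c\kappa^2t^2}$ of Ref.~\cite{BvH16} gives $\|W\|\le C$ with probability $1-O(n^{-10})$. Almost surely, $H$ and its principal minors have simple spectrum, because their discriminants are nonzero polynomials in the nonzero entries, which have a joint density.

\subsection{Random matrix theory measures}

We write $[f]=n^{-1}\sum_if_i$ and $\|f\|_r=[|f|^r]^{1/r}$. Let $\lambda_\alpha$ be the eigenvalues of $H$ and $\psi^\alpha$ its right eigenvectors, normalized by $\|\psi^\alpha\|_2=1$. The measures of Ref.~\cite{MB26} are then
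\begin{equation}\label{meas}
S=\ln n-\Theta,\qquad \Theta=[|\psi|^2\ln|\psi|^2]\in[0,\ln n],\qquad \IPR=n/\|\psi\|_4^4 .
\end{equation}
The symbol $\langle\cdot\rangle$ denotes the average over $\alpha$ and over the ensemble.

\subsection{The variance profile}

Let $(Tf)(x)=\int_0^1\min(x,y)^2f(y)\,dy$. For $z\in\mathbb F$ and $\eta\ge0$ consider the system, for functions on $[0,1]$,
\begin{equation}\label{dyson}
h=\eta+Tv,\qquad v=\frac{h}{a^2+h^2},\qquad b=\frac{a}{a^2+h^2},\qquad
a=\begin{cases}z-Tb,&\beta=1,\\ |z|,&\beta=2.\end{cases}
\end{equation}
For $\beta=1$ this is the quadratic vector equation $-1/m=z+i\eta+Tm$ for $m=-b+iv$. For $\eta>0$ it has a unique bounded solution with $v>0$, and each $m(x)$ is the Stieltjes transform of a probability measure $\nu_x$~\cite{AEK19}. For $\beta=2$ it is the master equation of Refs.~\cite{CHNR18,AEK18} for a symmetric profile, and a solution exists by Schauder's theorem.

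At $\eta=0$, with $u=a+ih$, the system is the boundary value problem
\begin{equation}\label{ode}
\begin{array}{llll}
(u'/x)'=2/u, & u(0)=z,\quad & u'(1)=0\quad & (\beta=1),\\[2pt]
(h'/x)'=-2h/(|z|^2+h^2),\quad & h(0)=0, & h'(1)=0 & (\beta=2).
\end{array}
\end{equation}

\begin{lemma}\label{Ldyson}
The number $h(1)$ extends continuously to $\eta=0$, $z\ne0$. Let $\mathcal B$ be the open set of $z\neq0$ where it is positive, with the real axis removed if $\beta=2$. On $\mathcal B$ the solution extends continuously in the supremum norm, and the limit is the only bounded solution at $\eta=0$ with $v>0$ on $(0,1]$.

For $\beta=1$, the measure $\nu=\int_0^1\nu_x\,dx$ is carried by $\mathcal B$ and has density $\pi^{-1}\int v$. For $\beta=2$, we have $\mathcal B=\{|z|<R_0\}\setminus\mathbb R$ with $R_0=2\sqrt2/(3j)$, where $j$ is the first positive zero of the Bessel function $J_{-1/3}$.
\end{lemma}

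\begin{proof}
Take two solutions, allowing the source ($z+i\eta$ if $\beta=1$, and $\eta$ if $\beta=2$) to depend on $x$. Let $e$ be the difference of the sources. Put $r=v/h$, $k=\sqrt{v\tilde v}$, and $\Delta=|m-\tilde m|$ or $|v-\tilde v|$ according to $\beta$. Subtraction and the Cauchy-Schwarz inequality give
\begin{equation}\label{comp}
\Delta\le\sqrt{r\tilde r}\,(T\Delta+|e|),\qquad
\sqrt{r\tilde r}\,Tk\le k\sqrt{(1-\eta/h)(1-\tilde\eta/\tilde h)} .
\end{equation}
For $\beta=2$ we used $(|z|^2-h\tilde h)^2<(|z|^2+h^2)(|z|^2+\tilde h^2)$.

For $\eta>0$, Eq.~(\ref{comp}) is a contraction in the norm $\sup|\Delta/k|$. It gives uniqueness and \emph{stability}: for bounded $z$, a small error in Eq.~(\ref{dyson}) changes the solution by at most $(\eta+\eta^{-1})^C$ times that error.

For $\eta=e=0$, integrate the first inequality against $\sqrt{h\tilde h}$ and use the second. By the symmetry of $T$, the first must be an equality. For $\beta=2$ this forces $\Delta=0$. For $\beta=1$ it forces $m-\tilde m=m\tilde m\,T(m-\tilde m)$ to have constant phase. Unless $\Delta=0$, we get $m\tilde m>0$, which is impossible in the upper half-plane.

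Since $\min(x,y)\ge xy$, we have $h(x)\ge x^2h(1)$, and so $h(1)(h(1)-\eta)\le1$. For $\beta=1$ it also follows that $|m|\le1/(x^2h(1))$ and $|u(x)-u(0)|\le2x/h(1)$. Thus $m$ is bounded when $h(1)$ and $|z|$ stay away from zero. For $\beta=2$ we have $v\le1/(2|z|)$. By the Arzel\`a-Ascoli theorem, each positive limit point of $h(1)$ at $(z,0)$ comes from a solution at $\eta=0$. The set of limit points is connected and contains at most one positive number, so it is a single point. This proves the continuity statements.

For $\beta=1$, the Poisson integral of $\int x^2\nu_x\,dx$ is $(h(1)-\eta)/\pi$, which is bounded. Hence this measure is absolutely continuous and carried by $\mathcal B$, and so is $\nu$.

For $\beta=2$, $h$ is nondecreasing, so $Tv\le(|z|^2+h(1)^2)v$. Schur's test gives $h(1)^2\ge\|T\|-|z|^2$. Conversely, a positive solution at $\eta=0$ has $Tv>|z|^2v$, so $|z|^2<\|T\|$. The positive eigenfunction of $T$ is $xJ_{2/3}(jx^{3/2})$, with eigenvalue $8/(9j^2)=R_0^2$.
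\end{proof}

For $\beta=2$ we let $\nu$ be the rotation-invariant measure given, at $\eta=0$, by
\begin{equation}\label{nu2}
\nu(|\lambda|\le|z|)=\int_0^1\frac{|z|^2\,dx}{|z|^2+h^2}.
\end{equation}
Its positivity follows from Sec.~\ref{dir}. It has no atoms, and $\nu(\mathcal B)=1$. The bound $h^2\ge x^4(R_0^2-|z|^2)$ gives $\nu(|\lambda|\le s)\le C\sqrt s$, and therefore
\begin{equation}\label{strip}
\nu(|\Imm\lambda|\le\epsilon)\le C\epsilon^{1/4}.
\end{equation}

In both cases we define, for $z\in\mathcal B$ and $\eta=0$,
\[
w_z=\frac{v}{\int_0^1v},\qquad \gamma_z(f)=\int_0^1\E f\big(x,\sqrt{w_z(x)}\,g\big)\,dx ,
\]
where $g$ is a standard Gaussian in $\mathbb F$ with $\E|g|^2=1$. Note that $w_z(x)$ vanishes like $x^2$ as $x\to0$.

\section{Analytical results}\label{results}

\begin{theorem}
Let $n\to\infty$, with $p=p(n)\le1$ satisfying Eq.~(\ref{deg}). The following holds for undirected and for directed fuzzy ER graphs.

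(i) The eigenvalue distribution of $H$ converges weakly to $\nu$ in probability. If $f$ is continuous with $|f(x,\xi)|\le C(1+|\xi|^4)$ and $\alpha$ is chosen uniformly, then
\begin{equation}\label{gauss}
\frac1n\sum_if(x_i,\psi^\alpha_i)-\gamma_{\lambda_\alpha}(f)\to0\quad\text{in probability}.
\end{equation}
For directed graphs, Eq.~(\ref{gauss}) holds simultaneously for all eigenvalues in any compact subset of $\mathcal B$.

(ii) $\langle S\rangle=\ln(n/\mathsf x_\beta)+o(1)$ and $\langle\IPR\rangle=n/\mathsf y_\beta+o(n)$, where
\begin{equation}\label{const}
\ln\mathsf x_\beta=e_\beta+\int\nu(dz)\int_0^1w_z\ln w_z\,dx,\qquad
\frac1{\mathsf y_\beta}=\frac{\beta}{\beta+2}\int\frac{\nu(dz)}{\int_0^1w_z^2\,dx}.
\end{equation}
Here $e_1=2-\gamma_{\rm E}-\ln2$, $e_2=1-\gamma_{\rm E}$, and $\gamma_{\rm E}$ is Euler's constant.

(iii) These constants are finite and independent of $p$. They satisfy $\mathsf x_\beta>\exp(e_\beta)$ and $\mathsf y_\beta>1+2/\beta$, the right-hand sides being the large-$n$ values for the GOE and the GinOE.
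\end{theorem}

We first give the part of the proof common to both setups, and then treat undirected and directed graphs separately.

\subsection{Approximate eigenvectors}

Let $N=\lfloor n^{1/3}\rfloor$ and $\hat x_i=\lceil Nx_i\rceil/N$. This divides the vertices into $N$ blocks. Let $\hat W$ be a centered real Gaussian matrix of the same symmetry as $W$, with variances $\min(\hat x_i,\hat x_j)^2/n$, doubled on the diagonal if $\beta=1$. By the \emph{finite system} we mean Eq.~(\ref{dyson}) with $T$ replaced by the matrix $\min(x_i,x_j)^2/n$, or by $\min(\hat x_i,\hat x_j)^2/n$ in the case of $\hat W$. Define
\[
\mathcal L(z,\eta)=\int_0^1\big\{\ln(a^2+h^2)-v\,Tv+\mathbf 1_{\beta=1}\,b\,Tb\big\}\,dx ,
\]
and use the same definition for the finite system. By Eq.~(\ref{dyson}), $\partial_\eta\mathcal L=2\int v$.

\begin{lemma}\label{Lglobal}
Let $X$ be $W$ or $\hat W$, and $Q_\eta=(X-z)(X-z)^*+\eta^2$. For bounded $z$ and $d^{-c}\le\eta\le1$,
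\[
\max_i\big|\eta\,\E(Q_\eta^{-1})_{ii}-v(x_i)\big|\le d^{-c},\qquad
\E\big|n^{-1}\ln\det Q_\eta-\mathcal L\big|\le d^{-c}.
\]
The same holds with $v,\mathcal L$ taken from the finite system. The second bound also holds for $X=H$.
\end{lemma}

\begin{proof}
This is the standard global argument, and we only record the errors. Apply the Schur complement formula to a diagonal entry of the resolvent. If $\beta=2$, apply it to a $2\times2$ diagonal block of the Hermitized resolvent. The quadratic forms that appear have conditional variance $O(\eta^{-2}/d)$. Weighted normalized traces change by $O(1/(n\eta))$ when a vertex is removed, so by martingale differences they have variance $O(\eta^{-2}/n)$. For $\beta=2$ the off-diagonal forms are centered, and the two diagonal entries have equal means because $X^{\mathsf T}$ has the law of $X$.

Thus the expected diagonal solves the finite system up to $(\eta+\eta^{-1})^Cd^{-1/2}$. The solution of Eq.~(\ref{dyson}) solves it up to $(\eta+\eta^{-1})^Cn^{-1/3}$. Stability gives the first bound for $d^{-c}\le\eta\le d^{c}$. The second follows by integrating in $\eta$, since both terms equal $2\ln\eta+O(\eta^{-2})$ in the mean for large $\eta$. Finally, $\ln\det Q_\eta$ is $\eta^{-1}$-Lipschitz in the trace norm of $X$, and $\tr(M+D)\le n/\kappa$.
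\end{proof}

We will also use the elementary inequality
\begin{equation}\label{trace}
\eta^2\tr Q_\eta^{-1}\le\ln\det Q_{2\eta}-\ln\det Q_\eta .
\end{equation}

\begin{proposition}\label{P}
Fix $z\in\mathcal B$, $L,\delta>0$ and a bounded Lipschitz function $f$. Let
\[
\mathcal S=\{\psi\in\mathbb F^n:\ \|\psi\|_2=1,\ \|\psi\|_4\le L,\ |[f(x,\psi)]-\gamma_z(f)|\ge\delta\},\qquad
\mathcal Y=\{y\in\mathcal V:\|y\|_2\le L\}.
\]
There is $\epsilon>0$ such that, with probability tending to one, $\|(W-z)\psi-y\|_2>\epsilon$ for all $\psi\in\mathcal S$ and $y\in\mathcal Y$.
\end{proposition}

\begin{proof}
Let $B=\hat W-z$. In Steps 1 and 2, $T,v,h,b,\mathcal L$ refer to the finite system of $\hat W$ at a small fixed $\eta$. Its solution is constant on blocks. Put $t=\eta^{3/2}$.

\emph{Step 1: a variational inequality.} Let $q=(q_i)$ be positive definite $\beta\times\beta$ matrices, constant on blocks, and put $\Sigma=tI+Tq$. For $\beta=2$ let $O$ be the rotation by $\arg z$. Define
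\[
F(q)=\begin{cases}z^2\big[(\operatorname{diag}(\Sigma/q)+T)^{-1}\mathbf 1\big],&\beta=1,\\[2pt]
|z|^2\big[\tr(OqO^{\mathsf T}\Sigma^{-1})\big],&\beta=2,\end{cases}
\qquad
2\Phi(q)=[\ln\det(q\Sigma^{-1})]+\beta-F(q)-\frac{\eta^2}{t}[\tr q].
\]
Put $X=q/v$, $Y=\Sigma/h$ and $\ell=\ln\det(XY^{-1})$. We use the divergence $\mathcal D(X,Y)=\tr(XY^{-1})-\beta-\ln\det(XY^{-1})\ge0$. Let
\[
\mathcal J=\frac1n\sum_{i,j}v_iT_{ij}v_j\,\mathcal D(X_j,Y_i),\qquad
\mathcal R=\mathbf 1_{\beta=2}\big[(1-vh)\,\mathcal D(OXO^{\mathsf T},Y)\big].
\]
We claim that
\begin{equation}\label{var}
2\Phi(q)\le-\beta\mathcal L-\mathcal J-\mathcal R .
\end{equation}
First we show
\begin{equation}\label{tangent}
F(q)\ge\beta[1-vh]+\mathbf 1_{\beta=1}[b\,Tb]+[(1-vh)\ell]+\mathcal R .
\end{equation}
For $\beta=2$ this is an identity, because $|z|^2v/h=1-vh$.

For $\beta=1$ and $0\le s\le1$, put $\theta_s=(h/v)e^{-s\ell}$, viewed also as a diagonal matrix. Put $b_s=z(\theta_s+T)^{-1}\mathbf 1$ and $\varphi(s)=z[b_s]$. Then $b_0=b$ and $\varphi(1)=F(q)$. H\"older's inequality gives $T(v^{1-s}q^s)\le h^{1-s}\Sigma^s=\theta_sv^{1-s}q^s$. So $0\preceq T\preceq\theta_s$ by Schur's test, and $(\theta_s+T)^{-1}\succeq(2\theta_s)^{-1}$. Consequently
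\[
\varphi'=[\theta_s\ell b_s^2],\qquad
\varphi''=2\big[\theta_s\ell b_s\,(\theta_s+T)^{-1}(\theta_s\ell b_s)\big]-[\theta_s\ell^2b_s^2]\ge0 .
\]
Since $\theta_0b^2=1-vh$ and $\varphi(0)=[1-vh]+[b\,Tb]$, Eq.~(\ref{tangent}) is the inequality $\varphi(1)\ge\varphi(0)+\varphi'(0)$.

Next put $t'=t/\eta$, so that $hY=\eta t'I+T(vX)$. Expanding $\mathcal D$ and using $Tv=h-\eta$ gives
\begin{equation}\label{jensen}
\mathcal J+\eta\big[v\,\mathcal D(t'I,Y)+v\,\mathcal D(X,t'I)\big]=-[vh\ell]+\frac{\eta^2}{t}[\tr q]-\beta\eta[v].
\end{equation}
Finally, $\ln\det(q\Sigma^{-1})=\ell-\beta\ln(a^2+h^2)$. Inserting Eqs.~(\ref{tangent}) and (\ref{jensen}) in $\Phi$ gives Eq.~(\ref{var}).

\emph{Step 2: for small $\eta$, with probability tending to one, $\|B\psi\|_2>\eta$ on $\mathcal S$.} On $\mathbb R^{\beta n}$ consider
\[
\omega(\phi)=\exp\Big\{-\frac n{2t}\big(\|B\phi\|_2^2+\eta^2\|\phi\|_2^2\big)\Big\},\qquad
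\int\omega=(2\pi t)^{\beta n/2}(\det Q_\eta)^{-\beta/2}.
\]
Under the normalized measure $\omega$, the mean of $\|\phi\|_2^2$ is $\beta t\tr Q_\eta^{-1}/n$. By Lemma~\ref{Lglobal} and Eq.~(\ref{trace}), this is at most $C\sqrt\eta$ with probability tending to one. So half of the mass lies in a ball $\|\phi\|_2\le C\eta^{1/4}$. Let $\mathcal S^+$ be the neighborhood of $\mathcal S$ of this radius.

If $\psi\in\mathcal S$ has $\|B\psi\|_2\le\eta$, then $\omega(\psi)\ge e^{-n\sqrt\eta}$. Since $\omega(\psi+\phi)+\omega(\psi-\phi)\ge2\omega(\psi)\omega(\phi)$, outside an event of vanishing probability the existence of such a $\psi$ implies
\begin{equation}\label{lower}
\int_{\mathcal S^+}\omega\ge(2\pi t)^{\beta n/2}e^{-n(\beta\mathcal L/2+2\sqrt\eta)} .
\end{equation}

We now bound the expectation of the left side. Let $q_i$ be the mean of $\phi_j\phi_j^{\mathsf T}$ over the block of $i$. Let $p_\phi$ be the density of $\hat W\phi$ plus independent Gaussian noise of covariance $tI$. Then
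\[
\E\omega(\phi)=(2\pi t)^{\beta n/2}e^{-n\eta^2[\tr q]/2t}\,p_\phi(z\phi),\qquad
p_\phi(z\phi)\le e^{-\frac n2([\ln\det(2\pi\Sigma)]+F(q))}.
\]
For $\beta=2$ the second relation is an equality, since the rows are independent with covariances $\Sigma_i$. For $\beta=1$ the covariance is $\mathcal C=\operatorname{diag}\Sigma+(\phi_iT_{ij}\phi_j)_{ij}\succeq\operatorname{diag}\Sigma$. In that case use $z^2\phi^{\mathsf T}\mathcal C^{-1}\phi\ge2z\,\xi^{\mathsf T}\phi-\xi^{\mathsf T}\mathcal C\xi$ with $\xi_i=\alpha_i\phi_i$, and optimize over $\alpha$ constant on blocks.

Round $q$ to a positive definite $\bar q$ with $q\preceq\bar q\preceq q+I/n$, taken from a set of $n^{CN}=e^{o(n)}$ values. Since $\Sigma\succeq tI$, this changes $[\ln\det\Sigma]$ and $F$ by $o(1)$. For $\beta=1$ this is seen from $F=z^2[\sqrt r\,(1+\sqrt r\,T\sqrt r)^{-1}\sqrt r]$, where $r=q/\Sigma$. Let $P_{\bar q}$ be the law of independent centered Gaussians with covariances $\bar q_i$. Its density at $\phi$ is at least $\exp\{-\frac n2[\ln\det(2\pi e\bar q)]\}$. By Markov's inequality and Eq.~(\ref{var}), the probability of Eq.~(\ref{lower}) is at most
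\begin{equation}\label{markov}
e^{2\sqrt\eta\,n+o(n)}\max_{\bar q}\,e^{-n(\mathcal J+\mathcal R)/2}P_{\bar q}(\mathcal S^+),
\end{equation}
where $\bar q$ ranges over the values arising from $\mathcal S^+$.

It remains to bound this maximum by $e^{-c_0n}$, with $c_0>0$ independent of $\eta$. Consider any sequence with $\eta\to0$, $n\to\infty$ sufficiently fast, and $\mathcal J+\mathcal R\to0$. By Lemma~\ref{Ldyson}, $v$ is bounded, $v$ is bounded below away from $x=0$, and $Y_i$ is bounded for $x_i\ge1/2$. For bounded $Y$ we have $\mathcal D(X,Y)\ge c\min(\|X-Y\|^2,1)$.

Choose $i$ with $x_i\ge1/2$ for which the sum over $j$ in $\mathcal J$ is $O(\mathcal J)$, and put $Y_*=Y_i$. Since $nT_{ij}\ge x_j^2/4$, we get $\bar q_j-v_jY_*\to0$ in measure over $j$. The bound $\|\psi\|_4\le L$ makes $\bar q$ uniformly integrable along the sequence. So the convergence also holds in the mean, and $[v]\tr Y_*\to1$.

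For $\beta=2$ it follows that $Y_i-Y_*\to0$ for all $x_i\ge1/2$. Then $\mathcal R\to0$ gives $OY_*O^{\mathsf T}-Y_*\to0$. Since $z$ is not real, $Y_*$ is asymptotically a multiple of $I$.

In both cases, therefore, $\bar q_j-w_z(x_j)I/\beta\to0$ in the mean. The expectation of $[f(x,\phi)]$ under $P_{\bar q}$ then tends to $\gamma_z(f)$, and Hoeffding's inequality gives $P_{\bar q}(\mathcal S^+)\le2e^{-c\delta^2n}$. This proves that $c_0$ exists. For $2\sqrt\eta<c_0$, the quantity (\ref{markov}) tends to zero.

\emph{Step 3: removing $y$.} Let $\rho(\xi)=|\xi|^2/(1+|\xi|^2)$ and $\epsilon_1>0$. We show that for small $\epsilon_2$, with probability tending to one, all $\psi\in\mathcal S$ and $y\in\mathcal Y$ satisfy
\begin{equation}\label{shift}
[\rho(B\psi-y)]\le\epsilon_2\ \Longrightarrow\ \|B\psi\|_2\le\epsilon_1 .
\end{equation}
Fix small numbers $s$ and $\eta$. Under the hypothesis in Eq.~(\ref{shift}), $B\psi$ is bounded in $\|\cdot\|_2$, and it differs from $y$ by at most $\epsilon_2^{1/4}$ outside $2\sqrt{\epsilon_2}\,n$ sites. Hence $B\psi$ is within $\eta$ of a deterministic bounded finite set $\mathcal E$. Here $n^{-1}\ln|\mathcal E|\to0$ as $n\to\infty$ and then $\epsilon_2\to0$. If $e\in\mathcal E$ and $\|e-B\psi\|_2\le\eta$, then $\|Q_\eta^{-1/2}e\|_2\le2$.

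The law of $\hat W$ is invariant under conjugation by diagonal sign matrices, so $\E Q_\eta^{-1}$ is diagonal. Lemma~\ref{Lglobal} gives $\E\|Q_\eta^{-1/2}e\|_2^2=\eta^{-1}[v|e|^2]+o(1)$. This squared norm is $C\eta^{-3}$-Lipschitz in $\hat W$, so it deviates from its mean by more than $1$ with probability at most $e^{-c(\eta)n}$. For small $\epsilon_2$, a union bound over $\mathcal E$ yields $[v|e|^2]\le6\eta$.

Thus the part of $B\psi$ on $\{x\ge s\}$ has norm at most $C(s)\sqrt\eta$. The part on $\{x<s\}$ has norm at most $Cs+CLs^{1/4}$, because those rows of $\hat W$ have operator norm $O(s)$. Choosing $s$, then $\eta$, then $\epsilon_2$ proves Eq.~(\ref{shift}).

\emph{Step 4: from $\hat W$ to $W$.} We use Lindeberg's replacement, as in Ref.~\cite{C06}. By Steps 2 and 3, with $(2L,\delta/2)$ in place of $(L,\delta)$, there is $\epsilon_2>0$ such that $[\rho(B\psi-y)]>\epsilon_2$ on the enlarged sets, with probability tending to one.

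Given $\epsilon$, truncation and rounding give an $\epsilon$-net $\mathcal N$ of $\mathcal S\times\mathcal Y$ inside the enlarged sets. It has $|\mathcal N|\le e^{Kn}$, and $\|\psi\|_\infty\le K$ on $\mathcal N$, for some $K=K(\epsilon)$. For a matrix $Z$ put
\[
\mathcal F(Z)=-\frac1{n\tau}\ln\sum_{(\psi,y)\in\mathcal N}\exp\big\{-n\tau[\rho((Z-z)\psi-y)]\big\},\qquad \tau=2K/\epsilon_2 .
\]
This lies below the minimum of $[\rho]$ over $\mathcal N$, by at most $\epsilon_2/2$. Its first three derivatives in any one independent entry are $O(1/n)$. Replace the entries of $W$ by those of $\hat W$ one at a time. The expectation of a fixed smooth bounded function of $\mathcal F$ changes by $O(\kappa^{-1}+N^{-1})$ in total.

Hence $\mathcal F(W)\ge\epsilon_2/4$ with probability tending to one. A pair with $\|(W-z)\psi-y\|_2\le\epsilon$ would give $\mathcal F(W)\le C\epsilon^2$, which is a contradiction for small $\epsilon$.
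\end{proof}

The Theorem now reduces to three facts, which we prove in the next two subsections:
\begin{itemize}
\item[(a)] The eigenvalue distribution converges to $\nu$.
\item[(b)] For uniform $\alpha$, the norm $\|\psi^\alpha\|_{9/2}$ is bounded in probability. For $\beta=2$ this holds simultaneously for all $\lambda_\alpha$ in a compact subset of $\mathcal B$.
\item[(c)] $\langle\Theta^2\rangle\le C$.
\end{itemize}

\begin{proof}[Proof of the Theorem, given (a)--(c)]
If $H\psi=\lambda\psi$ with $\lambda$ bounded, then $(W-z)\psi=-M\psi+(\lambda-z-D)\psi$. So $M\psi$ is bounded, and it is within $n^{-1/4}$ of its projection on $\mathcal V$. Proposition~\ref{P} therefore applies to all eigenvectors with $\|\psi\|_4\le L$ and $|\lambda-z|<\epsilon/2$.

Cover a compact subset of $\mathcal B$ by finitely many such neighborhoods, and use the continuity of $w_z$. With (a), (b) and $\nu(\mathcal B)=1$, this proves (i) for bounded Lipschitz $f$. The bound on $\|\psi\|_{9/2}$ extends it to the stated class.

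Now take $f=|\xi|^4$ and $f=|\xi|^2\ln|\xi|^2$, and use $\E|g|^4=1+2/\beta$ and $\E|g|^2\ln|g|^2=e_\beta$. We obtain the limits in distribution of $\IPR/n$ and $\Theta$. Their means converge, because $\IPR/n\le1$ and because of (c). This proves (ii) and the finiteness of the constants. The inequalities in (iii) are Jensen's inequality, which is strict since $w_z$ is not constant.
\end{proof}

\subsection{Undirected fuzzy Erd\H{o}s-R\'enyi random graphs}

Fact (a) follows from Lemma~\ref{Lglobal}, since $\mathcal L(z,\eta)=\int\ln\{(\lambda-z)^2+\eta^2\}\,\nu(d\lambda)$. For (b) and (c) we start from the Schur complement bound of Erd\H{o}s, Schlein and Yau~\cite{ESY09}, and replace the local law by a counting argument. A related estimate for homogeneous graphs appears in Ref.~\cite{BCHHK26}.

\begin{lemma}\label{Lund}
Let $d^{-c}\le\epsilon\le c$. There is a random set $\mathcal G$ of labels, with $|\mathcal G|\ge(1-C\epsilon)n$ whenever $\|W\|\le C$, such that for every $i$ and every fixed integer $s\ge1$,
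\[
\E\,\frac1n\sum_{\alpha\in\mathcal G}|x_i\psi^\alpha_i|^{2s}\le C_s\epsilon^{-6s}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project on the sites with $x_j\ge\epsilon$. Discard the labels with $|\lambda_\alpha|>C$; there are at most $\dim\mathcal V$ of them. Discard those with $\|\Pi\psi^\alpha\|_2^2<1/2$; by orthonormality there are at most $4\epsilon n$.

Among the remaining eigenvalues, discard $\lambda$ if an interval $[\lambda-K/n,\lambda+K/n]$ with $1\le K\le n$ contains at most $\epsilon K$ of them. Some subfamily of these intervals has the same union and covers no point more than twice. So at most $C\epsilon n$ further labels are lost. Let $\mathcal G$ be the set that remains.

Let $G=(H-E-i\eta)^{-1}$ with $\eta=K/n$. If $E\in n^{-1}\mathbb Z$ is the grid point closest to some $\lambda_\alpha$ with $\alpha\in\mathcal G$, then the following event occurs:
\[
\Omega_E:\qquad \eta\tr(\Pi\Imm G)\ge\epsilon K/7\quad\text{for all }1\le K\le n .
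\]
Removing one vertex changes the left side by at most $1$.

We need a moment bound. For independent centered Hilbert-space-valued $Z_j$, the Rosenthal-Pinelis inequality~\cite{P94} states that $\|\sum Z_j\|_{L^s}\le Cs\{(\sum\E|Z_j|^2)^{1/2}+(\sum\E|Z_j|^s)^{1/s}\}$. Let $\chi$ be a vector of independent copies of $\chi_{12}$. Apply the inequality once to the diagonal part of a quadratic form and, after decoupling, twice to the off-diagonal part. Since $\E|\chi_j|^s\le\kappa^{2-s}/n$, for $R\succeq0$ and $s\ge4$ we get
\begin{equation}\label{ros}
\|\chi^{\mathsf T}R\chi-n^{-1}\tr R\|_{L^s}\le Cs^2\big\{n^{-1}(\tr R^2)^{1/2}+\kappa^{-1/2}\max_jR_{jj}\big\}.
\end{equation}

Let $G^{(J)}$ be the resolvent with the vertices in $J$ removed. For $i\notin J$ put $R=\Imm G^{(J\cup\{i\})}$, and let $\xi$ be the corresponding part of column $i$ of $H$. Then $|G^{(J)}_{ii}|\le1/(\xi^{\mathsf T}R\xi)$.

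Condition on the minor and on $(1-\Pi)\xi$, and let $\bar\xi$ be the conditional mean of $\xi$. Projecting $R^{1/2}\xi$ orthogonally to $R^{1/2}\bar\xi$ removes the mean, and lowers $R$ by a matrix of rank at most one and norm at most $1/\eta$. Since $\epsilon\le\min(x_i,x_j)/x_i\le1$ for $x_j\ge\epsilon$, we obtain $\xi^{\mathsf T}R\xi\ge x_i^2\chi^{\mathsf T}\tilde R\chi$. Here $\tilde R$ is supported on the range of $\Pi$ and satisfies
\[
0\preceq\tilde R\preceq1/\eta,\qquad \tilde R_{jj}\le R_{jj},\qquad \tr\tilde R\ge\epsilon^2(\tr\Pi R-1/\eta).
\]
If $\epsilon K\ge14(|J|+2)$, then $\Omega_E$ implies the bound $n^{-1}\tr\Pi R\ge\epsilon/14+1/K$, which concerns only the minor. This bound gives $n^{-1}\tr\tilde R\ge\epsilon^3/14$. Put $\Lambda=\kappa^{1/10}$ and take $\epsilon\ge\Lambda^{-1/10}$. Equation~(\ref{ros}) yields
\begin{equation}\label{tail}
\Pb\Big(\Omega_E,\ \max_{x_j\ge\epsilon}R_{jj}\le\Lambda^2,\ |G^{(J)}_{ii}|>28\epsilon^{-3}x_i^{-2}\Big)
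\le\big\{Cs^2\big((\epsilon^3K)^{-1/2}+\Lambda^{-2}\big)\big\}^s .
\end{equation}

For $K\ge\Lambda$ and $s=\lceil\ln^3n\rceil$, the right side is at most $e^{-\ln^3n}$, by Eq.~(\ref{deg}). Let $K_l=\max(n\Lambda^{-l},\Lambda)$. We claim that on $\Omega_E$, at scale $K_l$, we have $|G^{(J)}_{jj}|\le\Lambda$ for all $x_j\ge\epsilon$ and $|J|\le\ln n-l$. This is trivial for $l=0$. Since $\eta\Imm G_{jj}$ increases with $\eta$, the claim for $l$ gives $R_{jj}\le\Lambda^2$ at scale $K_{l+1}$. Then Eq.~(\ref{tail}) and $28\epsilon^{-5}\le\Lambda$ give the claim for $l+1$. We reach $K=\Lambda$ in fewer than $\frac12\ln n$ steps, and the total failure probability is at most $e^{-\frac12\ln^3n}$.

Monotonicity now gives $R_{jj}\le\Lambda^2$ for $J=\emptyset$, $x_j\ge\epsilon$ and all $1\le K\le\Lambda$. The sum $Z=\sum_{|\lambda_\alpha-E|\le1/n}(\psi_i^\alpha)^2$ is at most $2K\Imm G_{ii}$. So for $\epsilon^{-3}\le K\le\Lambda$ and every fixed $s'$,
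\[
\Pb\big(\Omega_E,\ x_i^2Z>56K\epsilon^{-3}\big)\le C_{s'}(\epsilon^3K)^{-s'}+2e^{-\frac12\ln^3n}.
\]
At $K=\Lambda$ the first term can be dropped. Since $Z\le n$, it follows that $\E\mathbf 1_{\Omega_E}(x_i^2Z)^s\le C_s\epsilon^{-6s}$. Summing over the $O(n)$ relevant grid points completes the proof.
\end{proof}

To prove (b), fix $\epsilon$ and keep the labels $\alpha\in\mathcal G$ with $|\lambda_\alpha|\ge\epsilon$. By (a), the fraction lost tends to zero with $\epsilon$. Over the labels kept, the spectral theorem gives
\[
\E\,\frac1n\sum_\alpha(\psi_i^\alpha)^2\le\epsilon^{-2}\,\E(H^2)_{ii}\le C\epsilon^{-2}x_i^2 .
\]
Lemma~\ref{Lund} bounds the moment of order $21$ by $C(\epsilon)x_i^{-21}$. H\"older's inequality with weights $15/16$ and $1/16$ then bounds the moment of order $9/2$ by $C(\epsilon)x_i^{-3/4}$. Since $[x^{-3/4}]\le5$, this proves (b).

To prove (c), choose the pair $(i,\alpha)$ with probability $(\psi_i^\alpha)^2/n^2$. Both marginals are uniform. Excluding $x_i<\epsilon$ and $\alpha\notin\mathcal G$, and using Lemma~\ref{Lund} with $s=2$, we get
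\[
\Pb\big((\psi_i^\alpha)^2>t\big)\le C\epsilon+C\epsilon^{-16}/t .
\]
With $\epsilon=\max(t^{-1/17},d^{-c})$ this is at most $C(t^{-1/17}+d^{-c})$. Since $(\psi^\alpha_i)^2\le n$, the second moment of $\ln^+(\psi_i^\alpha)^2$ is at most $C+Cd^{-c}\ln^2n\le C$. Jensen's inequality gives (c).

\subsection{Directed fuzzy Erd\H{o}s-R\'enyi random graphs}\label{dir}

Here the eigenvectors are not orthogonal. As in the geometric approach of Rudelson and Vershynin~\cite{RV15}, we remove a few rows and use their independence from the rest. We handle the dependence on the eigenvalue by an algebraic covering bound.

For a nonempty set $I$ of vertices let
\[
V_I(z)=\{\psi:((H-z)\psi)_j=0\text{ for all }j\notin I\}.
\]
Put $\mathsf N(\psi)=\|\psi\|_2+\|\psi\|_\infty/\kappa$.

\begin{lemma}\label{Lrows}
With probability $1-O(n^{-10})$, for all $I$, all $z\in\mathbb C$ and all $\psi\in V_I(z)$,
\[
\sum_{i\in I}|(W\psi)_i|\le C\,|I|\ln(en/|I|)\,\mathsf N(\psi).
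\]
\end{lemma}

\begin{proof}
Fix $I$ with $|I|=k$, and condition on the rows outside $I$. Let $B_z$ consist of those rows of $H-z$. If $z$ is not an eigenvalue of the minor on $I^c$, the projector on $V_I(z)$ is $1-B_z^*(B_zB_z^*)^{-1}B_z$. Its entries are rational functions of $(\operatorname{Re}z,\Imm z)$ of degree $O(n)$, with a common positive denominator.

Rounding these entries to a grid of mesh $n^{-10}$ amounts to fixing the signs of $n^C$ polynomials of degree $O(n)$ in two real variables. Now $s$ polynomials of degree at most $r$ in two variables have at most $(Csr)^2$ sign patterns~\cite{PR93}. So there are $n^C$ subspaces whose projectors approximate all these projectors to within $n^{-8}$. We add the subspaces $V_I(z)$ at the at most $n$ exceptional values of $z$. They have dimension at most $k+1$, since the minor has simple spectrum. The approximation error is negligible, so it suffices to treat this finite family, which is independent of the rows in $I$.

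In each subspace take a $1/2$-net of the unit ball of $\mathsf N$, of size at most $5^{2k+2}$. For $\psi$ in the net, $(W\psi)_i$ is a sum of independent centered terms, each bounded by $1$, with total variance at most $1$. Hence $\E\exp|(W\psi)_i|\le C$, and by independence of the rows $\Pb(\sum_{i\in I}|(W\psi)_i|>t)\le C^ke^{-t}$. Take $t=C'k\ln(en/k)$ with $C'$ large, and note that $k\ln(en/k)\ge\ln n$. A union bound over the nets and over $I$ finishes the proof.
\end{proof}

\begin{lemma}\label{Lmean}
If $|z|\le C$ and $|\Imm z|\ge\epsilon$, then $\|(z-M)^{-1}\phi\|_r\le C\epsilon^{-3}\|\phi\|_r$ for $2\le r\le\infty$.
\end{lemma}

\begin{proof}
The case $r=2$ holds because $M$ is symmetric. By interpolation it suffices to treat $r=\infty$. Let $\psi=(z-M)^{-1}\phi$ and $\xi^2=2\kappa/(np)$, so that $cn^{-1/4}\le\xi\ll1$. Every subinterval of $[0,1]$ of length $\xi$ contains between $n\xi/2$ and $2n\xi$ memberships.

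The function $y(x)=\xi^{-2}n^{-1}\sum_j\min(x,x_j)\psi_j$ satisfies $y(x_i)=(M\psi)_i=z\psi_i-\phi_i$. For Lipschitz $f$ with $f(0)=0$ it follows that
\[
z\xi^2\int_0^1y'f'\,dx=[(y+\phi)f].
\]
Let $|y|$ attain its maximum $y_*$ at $x_*$. For $K\ge2$ put $\omega=(1-|x-x_*|/K\xi)_+$, and define $P_1=\xi^2\int|y'|^2\omega^2$ and $P_2=[|y|^2\omega^2]$. The choice $f=\bar y\omega^2$ gives
\[
c\epsilon(P_1+P_2)\le|zP_1-P_2|\le Cy_*\sqrt{P_1\xi/K}+C\|\phi\|_\infty\sqrt{P_2K\xi}.
\]
Thus $P_1+P_2\le C\epsilon^{-2}\xi\,(y_*^2/K+K\|\phi\|_\infty^2)$.

An interval of length $\xi$ containing $x_*$ has a point where $|y|^2\le CP_2/\xi$. The squared oscillation of $y$ on that interval is at most $CP_1/\xi$. Hence $\xi y_*^2\le C(P_1+P_2)$. Taking $K$ to be a large multiple of $\epsilon^{-2}$ gives $y_*\le C\epsilon^{-2}\|\phi\|_\infty$. Finally, $\psi=(y+\phi)/z$.
\end{proof}

We work on the event of Lemma~\ref{Lrows}. Let $|z|\le C$ and $|\Imm z|\ge\epsilon\ge\kappa^{-1/10}$. Suppose that $\|\psi\|_2=1$ and $(H-z)\psi=e$, where $e$ is supported on a single site $i$ and $|e_i|\le1$. Then $\psi\in V_{\{i,j\}}(z)$ for every $j$, so $\|W\psi\|_\infty\le C\ln n\,\mathsf N(\psi)$. Applying Lemma~\ref{Lmean} to $\psi=(z-M)^{-1}(W\psi+D\psi-e)$ and absorbing the terms in $\|\psi\|_\infty/\kappa$, we find
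\begin{equation}\label{sup}
\|\psi\|_\infty\le C\epsilon^{-3}\ln n\le\kappa^{1/2}.
\end{equation}
An eigenvector lies in $V_I(\lambda)$ for every $I$. So the $k$th largest of the numbers $|(W\psi)_i|$ is at most $C\ln(en/k)$, and $\|W\psi\|_r\le C_r$ for every finite $r$. Using Lemma~\ref{Lmean} again,
\begin{equation}\label{lr}
\|\psi^\alpha\|_r\le C_r\epsilon^{-3}\qquad\text{whenever }|\lambda_\alpha|\le C,\ |\Imm\lambda_\alpha|\ge\epsilon .
\end{equation}
This gives (b), once (a) is known.

To prove (a) we follow Girko's Hermitization, see e.g.~\cite{BC12}. We first bound the least singular value $s_{\min}$ of $H-z$, for fixed $z$ as above. Choose a normalized $\psi\in V_{\{i\}}(z)$ as a function of the rows other than $i$. The distance from row $i$ to the span of the other rows is at least $n^{-1/2}|((H-z)\psi)_i|$.

If $|((H-z)\psi)_i|\le n^{-6}$, then Eq.~(\ref{sup}) holds. Condition on the other rows and suppose that it does hold. Then at least $n/(2\kappa)$ sites $j\ne i$ have $|\psi_j|\ge1/2$. With probability $1-e^{-c\kappa}$, one of them has $B_{ij}=1$. The entry $H_{ij}$ is then uniform on an interval of length at least $n^{-3}$. Hence $\Pb(|((H-z)\psi)_i|\le n^{-6})\le Cn^{-3}$. Since $s_{\min}$ is at least $n^{-1/2}$ times the smallest of the $n$ distances,
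\[
\Pb(s_{\min}<n^{-7})\le Cn^{-2}.
\]

Let $\mathcal L_n(z,\eta)=n^{-1}\ln\det Q_\eta$ for $X=H$. When $s_{\min}\ge n^{-7}$, Eq.~(\ref{trace}) gives
\[
0\le\mathcal L_n(z,\eta)-\mathcal L_n(z,0)\le C\ln n\,\{\mathcal L_n(z,2\eta)-\mathcal L_n(z,\eta)\}.
\]
Also $0\le\partial_\eta\mathcal L\le1/|z|$. Take $\eta=d^{-c}$ with $c$ small, and $|\Imm z|\ge\sqrt\eta$. Lemma~\ref{Lglobal} then bounds the mean of $|\mathcal L_n(z,0)-\mathcal L(z,0)|$, off the exceptional event, by a negative power of $d$.

The exceptional event and the strip $|\Imm z|<\sqrt\eta$ are handled by the Cauchy-Schwarz inequality. Indeed, $\mathcal L_n(\cdot,0)$ has local $L^2$ norm $O(\ln n)$, and $\mathcal L(\cdot,0)$ is locally bounded. Therefore
\[
\E\int_{|z|\le C}|\mathcal L_n(z,0)-\mathcal L(z,0)|\,d^2z\le d^{-c}.
\]
The Laplacian of $\mathcal L_n(\cdot,0)/4\pi$ is the eigenvalue distribution. That of $\mathcal L(\cdot,0)/4\pi$ is $\nu$, because $\partial\mathcal L/\partial|z|^2=\int(|z|^2+h^2)^{-1}dx$. So for smooth $f$ supported in a fixed disc,
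\begin{equation}\label{rate}
\E\Big|\frac1n\sum_\alpha f(\lambda_\alpha)-\int f\,d\nu\Big|\le d^{-c}\|\nabla^2f\|_\infty .
\end{equation}
This proves (a).

By Eqs.~(\ref{strip}) and (\ref{rate}), the expected fraction of eigenvalues outside $\{|z|\le1,\ |\Imm z|\ge\epsilon\}$ is at most $C\epsilon^{1/4}+C\epsilon^{-2}d^{-c}$. Inside this set, Jensen's inequality and Eq.~(\ref{lr}) give $\Theta\le\ln\|\psi\|_4^4\le12\ln(1/\epsilon)+C$. Hence $\Pb(\Theta>t)\le Ce^{-ct}+Cd^{-c}$. Since $\Theta\le\ln n$, Eq.~(\ref{deg}) gives (c). This completes the proof of the Theorem.

\section{Discussion and conclusions}

We have shown that the eigenvectors of fuzzy ER graphs are Gaussian with the variance $w_z(x)$ obtained from Eq.~(\ref{ode}). This explains the departure from the GOE and the GinOE observed in Ref.~\cite{MB26}. The components have the same Gaussian shape as in those ensembles, but a vertex of small membership $x$ carries a weight of order $x^2$ only.

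The four fitted numbers in Eq.~(\ref{fits}) are finite-size estimates of $\mathsf x_1,\mathsf y_1,\mathsf x_2,\mathsf y_2$, whose exact values are given by Eq.~(\ref{const}). We have not evaluated these integrals numerically.

The laws are not special to complete graphs. Throughout the range (\ref{deg}),
\[
\langle S\rangle-\langle S\rangle_{p=1}\to0,\qquad \langle\IPR\rangle/\langle\IPR\rangle_{p=1}\to1 .
\]
This establishes the large-degree plateau of the scaling curves of Ref.~\cite{MB26}, and for the entropy it does so to additive precision.

Some growth of the degree is necessary. A vertex whose column of $A$ vanishes off the diagonal gives an eigenvector with $S=0$, so $\ln n-\langle S\rangle\ge(1-p)^{n-1}\ln n$. The entropy law therefore fails for $np\le\frac12\ln\ln n$.

Our results do not address the spacing ratios, or the shape of the scaling curves at bounded $\langle k\rangle$. In that regime, cavity calculations for other weighted graphs point to multifractal eigenvectors~\cite{BR26}.

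\end{document}
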